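\documentclass{amsart}
\usepackage{amssymb,array}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\Fil{\mathcal F}
\def\SL{\mathrm{SL}}
\def\e{\epsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Optimal exponents in congruences of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge5$ and $\ell\ne2,3,m$ be primes. For $m\ge13$, Yang proved that the partition function satisfies congruences
$$p(m^j\ell^en+B)\equiv0\mod m^i$$
for some exponent $e$. We determine how $e$ must grow with $i$. One can take $j=1$ and $e=2Km^i$, where $K$ is an explicit integer depending only on $m$, and the powers of $m$ supplied by different primes $\ell$ multiply. Conversely, for every $\ell$ and $j$, the least possible $e$ is exactly a constant times $m^i$ once $i$ is large.
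\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ counts the non-increasing sequences of positive integers with sum $n$. As usual, $p(0)=1$, and $p(x)=0$ if $x$ is not a non-negative integer. Congruences of the shape
$$p(An+B)\equiv0\mod M\quad\text{for all }n$$
go back to Ramanujan, who found them for $A=M=5,7,11$. By work of Ono \cite{Ono}, Ahlgren \cite{Ahlgren}, and Ahlgren and Ono \cite{AO}, they exist for every $M$ prime to $6$. Radu \cite{Radu1,Radu2} proved that there are none modulo $2$ or $3$, and that a congruence modulo a prime $m\ge5$ forces $m\mid A$ and $\leg{1-24B}m\ne1$.

In the constructions of Ono and Ahlgren, $A$ contains an auxiliary prime $\ell$ that has to be specially chosen. Yang \cite[Theorems 1, 7 and 10]{Yang} discovered that any $\ell$ will do, if it is raised to a high enough power. For primes $m\ge13$ and $\ell\ne2,3,m$ and for $i\ge1$, he found an integer $k$ such that
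\begin{equation}\label{eq:Yang}
p\left(\frac{m^j\ell^{2k-1}n+1}{24}\right)\equiv0\mod m^i
\end{equation}
whenever $j\ge i$ and $\ell\nmid n$. His $k$ is the order of a matrix which depends on $\ell$ and has a number of rows proportional to $m^i$. This leaves open how large $k$ really has to be, and whether some other progression with the same prime factors could do better.

In this article we answer both questions for growing $i$. For a prime $m\ge5$, let $h$ be $\lfloor m/12\rfloor$ plus $0,1,1,2$ according as $m\equiv1,5,7,11\bmod12$. This is the number of supersingular invariants in characteristic $m$. Put
$$K=\operatorname{lcm}\{m^d-1,\ m^d+1:\ 1\le d\le h\}.$$

\begin{Theorem}\label{thm:simple}
Let $m\ge5$ and $\ell\ne2,3,m$ be primes. If $k$ is a positive multiple of $Km^i$, then
\begin{equation}\label{eq:main}
p\left(\frac{\ell^{2k-1}n+1}{24}\right)\equiv0\mod m^i
\end{equation}
for all positive integers $n$ with $\ell\nmid n$ and $\leg{-\ell n}m\ne1$.

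Conversely, for each $j\ge1$ there is a rational number $\kappa>0$ such that, for all large $i$, the least $e$ for which some congruence $p(m^j\ell^en+B)\equiv0\bmod m^i$ holds for all $n$ is exactly $\kappa m^i$.
\end{Theorem}

Thus one explicit exponent serves all $\ell$ and the hypothesis $j\ge i$ disappears. Every prime $m$ and every class modulo $m$ permitted by Radu's theorems is covered. The first values of $K$ are
$$\extrarowheight3pt
\begin{array}{c|cccccc}\hline\hline
m&5&7&11&13&17&19\\\hline
K&12&24&7320&84&41760&65160\\\hline\hline
\end{array}$$
For every $m$, the factor $m^i$ in the first assertion cannot be lowered for any value of $i$ (Theorem \ref{thm:sharp}). For $m=13$ neither can the factor $K$. We shall see in Section \ref{sec:examples} that \eqref{eq:Yang} holds modulo $13^i$ for all $\ell$ and all $j\ge i$ if and only if $84\cdot13^i$ divides $k$.

The full results, which allow several primes $\ell$ at once, are stated in Section \ref{sec:statements}, after a review of earlier work.

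\smallskip
\noindent{\bf Notations.} We fix the prime $m\ge5$, write $\Z_m$ for the $m$-adic integers, and write $v$ for the $m$-adic valuation. Unless stated otherwise, $\ell$ is a prime different from $2,3,m$. The integer $K$ is prime to $m$ and divisible by $m-1$, and
\begin{equation}\label{eq:h}
4h\le m-1.
\end{equation}
The coefficient of $q^N$ in a series $f$ is $a_f(N)$. With $q=e^{2\pi i\tau}$, we set
$$P(N)=p\left(\frac{N+1}{24}\right),\qquad F=\frac1{\eta(24\tau)}=\sum_NP(N)q^N,\qquad \e_\ell(N)=\leg{-12N}\ell.$$
An integer $N$ is \emph{admissible} if $\leg{-N}m\ne1$. For an even integer $w$, the Hecke operator of index $\ell^2$ and weight $w-1/2$ is denoted by $T_{\ell,w}$. It is given by
\begin{equation}\label{eq:Hecke}
a_{T_{\ell,w}f}(N)=a_f(\ell^2N)+\e_\ell(N)\ell^{w-2}a_f(N)+\ell^{2w-3}a_f(N/\ell^2).
\end{equation}
We abbreviate $T_{\ell,0}$ to $T_\ell$. These operators commute, so the polynomial ring $\mathcal H$ over $\Z_m$ in all the $T_\ell$ acts on $\Z_m((q))$.

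\section{Work of Yang and later developments}

Yang \cite[Theorem 2]{Yang} proved that the spaces $\eta(24\tau)^rM_s(\SL(2,\Z))$, with the second factor evaluated at $24\tau$, are stable under the Hecke operators. Modulo $m^i$, the series $\sum_nP(m^in)q^n$ lies in such a space, of dimension proportional to $m^i$. By \eqref{eq:Hecke}, the values $P(m^i\ell^{2k-1}n)$ then obey a matrix recursion in $k$, and periodicity gives \eqref{eq:Yang}. Boylan and Swati \cite{BS} carried this method over to other partition functions. The same argument, applied to the cusp forms of \cite{AO}, gives some exponent for every admissible class. A general matrix of the size that occurs can, however, have order exponential in $m^i$.

Folsom, Kent and Ono \cite{FKO} and Boylan and Webb \cite{BW} showed that, when $j$ is large in terms of $i$, the series $\sum_nP(m^jn)q^n$ lie in modules over $\Z/m^i$ of bounded rank. With Yang's recursion, this gives an exponent $O(m^i)$ for such $j$. The dependence on $j$ has recently been studied by Wang \cite{Wang}. Small exponents are the subject of \cite{ABR,AAT}, and Raum \cite{Raum2} related congruences modulo a prime to Hecke eigenvalues. We know of no earlier lower bound for the exponent that is linear in $m^i$.

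Our argument keeps Yang's recursion, but stays in weight $-1/2$ and filters by powers of $E_{m-1}$. The graded pieces have dimension at most $h$, whatever $i$ is. Filtering by the Hasse invariant is a classical device of Serre and Tate (see \cite{Joch}). The underlying phenomenon, that Hecke operators away from $m$ act analytically on overconvergent forms, was established in integral weight by Pan \cite{Pan}. We need an explicit version, and we prove one directly from $q$-expansions. Its key step, Lemma \ref{lem:key}, is a variant of Serre's trace argument \cite[\S3]{Serre}. The Hecke relations of Atkin \cite{Atkin} for $m=5,7,13$ are forerunners of Theorem \ref{thm:ideal}, and Lemma \ref{lem:Lucas} imitates Lucas's law of repetition.

\section{Statements of main results}\label{sec:statements}

Let $\alpha,\beta$ be the roots of $x^2-T_\ell x+\ell^{-3}$, where $T_\ell$ is regarded as a variable. The symmetric expressions
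$$u_k=\frac{\alpha^k-\beta^k}{\alpha-\beta},\qquad y=\frac{(\alpha^K-\beta^K)^2}4,\qquad \pi_\ell=y^{2h}$$
belong to $\Z_m[T_\ell]$. Let $\mathfrak J$ be the ideal of $\mathcal H$ generated by $m$ and all the $\pi_\ell$.

\begin{Theorem}\label{thm:ideal}
If $t\in\mathfrak J^i$, then $a_{tF}(N)\equiv0\bmod m^i$ for every admissible $N$.
\end{Theorem}

This yields the following strengthening of both Yang's congruence and his periodicity theorem.

\begin{Theorem}\label{thm:cong}
Let $N$ be a positive admissible integer.
\begin{enumerate}
\item[(a)] Suppose that $\ell_1,\dots,\ell_r$ are distinct primes different from $2,3,m$, and that $\ell_a^{2k_a-1}\,\|\,N$ with $K\mid k_a$ for each $a$. Then
$$v(P(N))\ge v(k_1\cdots k_r).$$
\item[(b)] For all $i\ge1$ and all positive $x$ prime to $6m$,
$$P\big(x^{4Km^i}N\big)\equiv P(N)\mod m^i.$$
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:small}
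There is a congruence $p(An+B)\equiv0\bmod m^i$ with $m\,\|\,A$ and $\log A\le(2Km+o(1))\,i\log i$ as $i\to\infty$.
\end{Corollary}

The next theorem shows that no progression with a given set of prime factors does essentially better than Theorem \ref{thm:cong}(a).

\begin{Theorem}\label{thm:converse}
Fix $j\ge1$.
\begin{enumerate}
\item[(a)] Let $S$ be a finite non-empty set of primes different from $2,3,m$. There is a constant $C=C(m,j,S)$ with the following property. Suppose that $p(An+B)\equiv0\bmod m^i$ for all $n$, where $A=m^j\prod_{\ell\in S}\ell^{e_\ell}$, and let $\ell^{g_\ell}\,\|\,24B-1$. Then
$$i\le C+\sum v(g_\ell+1),$$
where the sum runs over those $\ell\in S$ for which $g_\ell$ is odd and $g_\ell<e_\ell$.
\item[(b)] For every $\ell$ there are a divisor $K_0$ of $K$ and an integer $c\ge0$ such that, for all large $i$, congruence \eqref{eq:Yang} holds for all $n$ prime to $\ell$ if and only if $K_0m^{i-c}\mid k$.
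\item[(c)] For every $\ell$ the second assertion of Theorem \ref{thm:simple} holds.
\end{enumerate}
\end{Theorem}

In particular, for fixed $\ell$ and $j$, only congruences of Yang's type reach high powers of $m$. Those with $g_\ell$ even, such as Atkin's, have bounded modulus.

\begin{Theorem}\label{thm:sharp}
For a positive proportion of the primes $\ell$ there is an integer $n_0$, with $\ell\nmid n_0$ and $\ell n_0$ admissible, such that
$$v\big(P(\ell^{2k-1}n_0)\big)=v(k)$$
for all positive multiples $k$ of $2K$. For these $\ell$ and every $i\ge1$, any $k$ for which \eqref{eq:main} holds for all $n$ as in Theorem \ref{thm:simple} is divisible by $m^i$.
\end{Theorem}

Theorem \ref{thm:simple} is contained in Theorems \ref{thm:cong}(a) and \ref{thm:converse}(c).

\section{Proof of Theorem \ref{thm:ideal}}

For an even integer $w$, let $\M_w$ be the $\Z_m$-span of the series $F\cdot f(24\tau)$, where $f$ is a weakly holomorphic modular form of weight $w$ on $\SL(2,\Z)$ with integer coefficients. Write $w=12d(w)+w'$ with $w'\in\{0,4,6,8,10,14\}$, and put $E_0=1$. The forms $f=E_{w'}E_4^{3r}\Delta^{d(w)-r}$, $r\ge0$, give a basis of $\M_w$ with leading terms $q^{24n-1}$, $n\le d(w)$. Two facts follow.
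\begin{enumerate}
\item[(i)] An element of $\M_w\otimes\Q$ with coefficients in $m^a\Z_m$ lies in $m^a\M_w$.
\item[(ii)] An element of $\M_0$ whose principal part is divisible by $m^a$ is itself divisible by $m^a$.
\end{enumerate}

\begin{Lemma}[{\cite[Theorem 2]{Yang}}]\label{lem:Yang}
For every prime $\ell\ge5$, including $\ell=m$, the operator $T_{\ell,w}$ preserves $\M_w\otimes\Q$.
\end{Lemma}

This is the case $r=23$, $s=w-12$ of Yang's theorem, which is stated for cusp forms. His proof identifies $\eta(\tau)\,(T_{\ell,w}g)(\tau/24)$ with a constant multiple of the trace of $\eta(\ell^2\tau)g(\tau/24)$ from $\Gamma_0(\ell^2)$ to $\SL(2,\Z)$. That identity uses neither the sign of the weight nor holomorphy at the cusp, so it applies here.

Put $E=E_{m-1}(24\tau)$, so that $E\equiv1\bmod m$.

\begin{Lemma}\label{lem:E}
For $f\in\M_w$ there are $f_b\in\M_{w+b(m-1)}$, with $f_0=T_{\ell,w}f$, such that for all $s\ge0$
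$$T_{\ell,w+s(m-1)}(E^sf)=\sum_{b=0}^s\binom sbm^bE^{s-b}f_b.$$
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Yang} and (i), the series
$$g_b=\sum_{s=0}^b\binom bs(-E)^{b-s}\,T_{\ell,w+s(m-1)}(E^sf)$$
lies in $\M_{w+b(m-1)}$. Binomial inversion gives the stated formula with $g_b$ in place of $m^bf_b$. By (i), it remains to show that $g_b\equiv0\bmod m^b$.

Expanding the three terms of \eqref{eq:Hecke} in additive characters, we can write
$$T_{\ell,w}f=\sum_\gamma c_\gamma\,e_\gamma^w\,f(\gamma q).$$
Here the sum is finite, $\gamma q$ has one of the forms $\zeta q^{1/\ell^2}$, $\zeta q$, $q^{\ell^2}$ with $\zeta^{\ell^2}=1$, and $e_\gamma$ is $1$, $\ell$, $\ell^2$ respectively. The constants $c_\gamma\in\Z[1/\ell,e^{2\pi i/\ell^2}]$ do not depend on $w$ or $f$. Hence
$$g_b=\sum_\gamma c_\gamma e_\gamma^wf(\gamma q)\big(e_\gamma^{m-1}E(\gamma q)-E(q)\big)^b,$$
and each bracket is divisible by $m$.
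\end{proof}

For $s\ge0$ let $\N_s=\M_{-s(m-1)}$. We filter $\M_0$ by
$$\Fil^n=\sum_{a,s\ge0,\ 2a+s\ge n}m^aE^s\N_s.$$
Thus $F\in\Fil^0=\M_0$ and $m\Fil^n\subset\Fil^{n+2}$.

\begin{Lemma}\label{lem:fil}
We have $T_\ell\Fil^n\subset\Fil^n$ and $y^h\Fil^n\subset\Fil^{n+1}$.
\end{Lemma}

\begin{proof}
Let $w=-s(m-1)$, $T'=T_{\ell,w}$ and $f\in\N_s$. When Lemma \ref{lem:E} is applied to $m^aE^sf$, the term of index $b$ lies in $\Fil^{2a+s+b}$. So $T_\ell$ preserves the filtration, and for every polynomial $\phi$ over $\Z_m$,
\begin{equation}\label{eq:graded}
\phi(T_\ell)(m^aE^sf)\equiv m^aE^s\phi(T')f\mod\Fil^{2a+s+1}.
\end{equation}
By Lemma \ref{lem:E} with exponent $1$, the operator $T'$ acts on
$$W_s=\N_s/(m\N_s+E\N_{s+1}).$$
Comparing leading terms, we see that $W_s$ has dimension $d(w)-d(w-m+1)$ over $\F_m$. This is at most $(m+13)/12$, and it equals $(m-1)/12$ if $m\equiv1\bmod12$. In every case it is at most $h$.

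An eigenvalue $\lambda$ of $T'$ on $W_s$ therefore lies in $\F_{m^d}$ for some $d\le h$. If the roots of $x^2-\lambda x+\ell^{-3}$ lie in $\F_{m^d}$, their $(m^d-1)$th powers are both $1$. Otherwise they are conjugate over $\F_{m^d}$, and their $(m^d+1)$th powers are both $\ell^{-3}$. In either case $y(\lambda)=0$. Hence $y(T')^h$ annihilates $W_s$, and \eqref{eq:graded} gives the second inclusion.
\end{proof}

The filtration controls the admissible coefficients in the following way.

\begin{Lemma}\label{lem:key}
Let $f\in\Fil^{2i}$, and suppose that $a_f(N)=0$ for all negative admissible $N$. Then $a_f(N)\equiv0\bmod m^i$ for all admissible $N$.
\end{Lemma}

\begin{proof}
Let $V$ be the substitution $q\mapsto q^{m^2}$, and write $\Lambda=\Z_m((q))$. We first show that
\begin{equation}\label{eq:V}
Vf\in\M_0+m^{i+1}\Lambda.
\end{equation}
Let $g\in\N_b$ and $w=-b(m-1)$. By \eqref{eq:Hecke}, the series $m^{3-2w}T_{m,w}g$ is congruent to $Vg$ modulo $m^{1-w}$. It lies in $\N_b$ by Lemma \ref{lem:Yang} and (i). Thus
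\begin{equation}\label{eq:Vb}
V\N_b\subset\N_b+m^{1+b(m-1)}\Lambda.
\end{equation}
Now let $g\in E^{2r}\N_{2r}$ and put $z=E/VE$, so that $z\equiv1\bmod m$. Truncating the expansion of $z^{-r}$ in powers of $1-z$, we find integers $c_b$ with
$$\sum_{b=r}^{2r}c_bz^b\equiv1\mod m^{r+1}.$$
Consequently
$$Vg\equiv\sum_{b=r}^{2r}c_bE^b\,V(g/E^b)\mod m^{r+1}.$$
Here $g/E^b\in\N_b$, so \eqref{eq:Vb} shows that $Vg\in\M_0+m^{r+1}\Lambda$. Since $E^{2r+1}\N_{2r+1}\subset E^{2r}\N_{2r}$, the module $\Fil^{2i}$ is the sum of the modules $m^aE^{2r}\N_{2r}$ with $a+r\ge i$. This proves \eqref{eq:V}.

Put $\chi=\leg{12}m$ and $\phi=m^3T_{m,0}f-\chi mf-Vf$. By \eqref{eq:Hecke},
$$a_\phi(N)=m^3a_f(m^2N)-\chi m\left(1-\leg{-N}m\right)a_f(N).$$
The hypothesis on $f$ shows that $\phi$ has no principal part. By \eqref{eq:V}, $\phi$ is congruent modulo $m^{i+1}$ to an element of $\M_0$. Hence $\phi\equiv0\bmod m^{i+1}$ by (ii). For admissible $N$ this gives
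$$v(a_f(N))\ge\min\{i,\ 2+v(a_f(m^2N))\}.$$
As $m^2N$ is admissible too, the lemma follows on choosing an admissible $N$ for which $v(a_f(N))$ is least.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
If $t\in\mathfrak J^i$, then $tF\in\Fil^{2i}$ by Lemma \ref{lem:fil}. The only negative exponent in $F$ is $-1$, which is not admissible. The operators $T_\ell$ only link exponents whose ratio is a square prime to $m$, so $tF$ has no negative admissible exponent either. Lemma \ref{lem:key} now applies.
\end{proof}

\section{Proof of Theorem \ref{thm:cong} and Corollary \ref{cor:small}}

The ring $R=\Z_m[T_\ell][\alpha]$ is free over $\Z_m[T_\ell]$ with basis $1,\alpha$, and $\alpha$ is a unit in it. Let $D:R\to\Z_m[T_\ell]$ take the coefficient of $\alpha$. Then $u_k=D(\alpha^k)$. For $\e\in\{0,\pm1\}$ and $k\ge0$, put
$$t_{k,\e}=D\big(\alpha^k(\alpha-\e\ell^{-2})\big)=u_{k+1}-\e\ell^{-2}u_k.$$
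Yang's recursion \cite[Corollary 6]{Yang} takes the form
\begin{equation}\label{eq:rec}
a_f(\ell^{2k}N)=a_{t_{k,\e}f}(N)\qquad\text{if }\ell^2\nmid N\text{ and }\e=\e_\ell(N).
\end{equation}
Indeed, this is clear for $k=0,1$. The general case follows by induction from \eqref{eq:Hecke} and the relation $t_{k+1,\e}=T_\ell t_{k,\e}-\ell^{-3}t_{k-1,\e}$.

Let $\mathfrak j$ be the ideal $(m,\pi_\ell)$ of $\Z_m[T_\ell]$, and let $X=\alpha^{2K}-1$.

\begin{Lemma}\label{lem:Lucas}
For all $b,r\ge1$,
$$u_{Kr}\in\mathfrak j^{v(r)},\qquad X^b\in\mathfrak j^{\lfloor b/4h\rfloor}R,\qquad\alpha^{2Kr}-1\in\mathfrak j^{v(r)}R.$$
\end{Lemma}

\begin{proof}
By \eqref{eq:h}, every $b\ge1$ satisfies
\begin{equation}\label{eq:b}
b-1\ge m^{v(b)}-1\ge(m-1)v(b)\ge4h\,v(b).
\end{equation}
With $\sigma=(\alpha^K+\beta^K)/2$, the binomial theorem gives
\begin{equation}\label{eq:u}
u_{Kr}=u_K\sum_{0\le2b<r}\frac r{2b+1}\binom{r-1}{2b}\sigma^{r-2b-1}y^b.
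\end{equation}
The numerical coefficient is an integer of valuation at least $v(r)-v(2b+1)$, and $y^b\in\mathfrak j^{v(2b+1)}$ by \eqref{eq:b}. This proves the first claim.

Next, $4\alpha^{2K}y=(\alpha^{2K}-\ell^{-3K})^2\equiv X^2\bmod m$. So $X^{4h}\in\mathfrak jR$, which gives the second claim. The third follows from the second, \eqref{eq:b}, and
\begin{equation}\label{eq:X}
\alpha^{2Kr}-1=r\sum_{b\ge1}\frac1b\binom{r-1}{b-1}X^b.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
In (a), the integer $N_0=N/\prod_a\ell_a^{2k_a-2}$ is admissible and exactly divisible by each $\ell_a$. By \eqref{eq:rec}, we have $P(N)=a_{tF}(N_0)$ with $t=\prod_au_{k_a}(T_{\ell_a})$. Lemma \ref{lem:Lucas} places $t$ in $\mathfrak J^{v(k_1\cdots k_r)}$, and Theorem \ref{thm:ideal} applies.

In (b) we may assume that $x=\ell$ is prime. Write $N=\ell^{2k}N_0$ with $\ell^2\nmid N_0$. Lemma \ref{lem:Lucas} gives $t_{k+2Km^i,\e}-t_{k,\e}\in\mathfrak j^i$, and we conclude in the same way.
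\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Let $\ell_1,\dots,\ell_i$ be the smallest primes other than $2,3,m$, and put $A=m(\ell_1\cdots\ell_i)^{2Km}$. Choose $B$ so that $24B-1$ is divisible by $m$ and exactly divisible by each $\ell_a^{2Km-1}$. Theorem \ref{thm:cong}(a) gives the congruence, and the prime number theorem gives the size of $A$.
\end{proof}

\section{Proof of Theorems \ref{thm:converse} and \ref{thm:sharp}}

We use two results of Radu. Part (a) below is from \cite{Radu2}. Part (b) is \cite[Theorem 5.4]{Radu1}; see also \cite[Section 2]{Raum1}.

\begin{Lemma}\label{lem:Radu}
Suppose that $(A,6)=1$, $i\ge1$, and $p(An+B)\equiv0\bmod m^i$ for all $n$. Then
\begin{enumerate}
\item[(a)] $24B-1$ is admissible;
\item[(b)] $P(N)\equiv0\bmod m^i$ whenever $N\equiv x^2(24B-1)\bmod A$ with $(x,6A)=1$.
\end{enumerate}
\end{Lemma}

The next lemma is standard. The reduction to level one in its proof is also used by Choi \cite[Section 2]{Choi}.

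\begin{Lemma}\label{lem:Frob}
For each $i\ge1$ there is a finite Galois extension $L_i/\Q$, unramified outside $6m$ and containing the $m^i$th roots of unity, with the following property. Modulo $m^i$, the admissible coefficients of $T_\ell F$ depend only on the Frobenius class of $\ell$ in $L_i$. They are those of $2F$ if $\ell$ splits completely.
\end{Lemma}

\begin{proof}
It suffices to treat $G=\sum\big(1-\leg{-N}m\big)P(N)q^N$, because the admissible coefficients of $T_\ell G$ are those of $T_\ell F$ multiplied by $1$ or $2$. With $\varphi=m^{i-1}(m-1)$, we have
$$G\equiv F-(-q\,d/dq)^{\varphi/2}F\mod m^i.$$
The derivative is $F$ times an integral polynomial of weight $\varphi$ in $E_2,E_4,E_6$, evaluated at $24\tau$. Now $E_2$ is an $m$-adic modular form of weight $2$ \cite[\S2.1]{Serre}, and $E^{m^{i-1}}\equiv1\bmod m^i$. Since $G$ has no principal part, it is congruent modulo $m^i$ to a cusp form $g\in\M_w$ with integer coefficients, for some large $w$ divisible by $\varphi$. For this $w$ we have $T_\ell\equiv T_{\ell,w}\bmod m^i$.

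The form $g$ has level $576$ and is a linear combination of Hecke eigenforms. By Shimura \cite{Shimura} and Deligne \cite{Deligne}, their eigenvalues are traces of Frobenius in two-dimensional $m$-adic representations unramified outside $6m$. Reduce these representations modulo a power of $m$ that exceeds $m^i$ by enough to absorb the denominators in the linear combination. Take for $L_i$ the field they cut out, with the $m^i$th roots of unity adjoined.
\end{proof}

Fix $j$ and $S$ as in Theorem \ref{thm:converse}. By a \emph{class} we mean the set $\C$ of all positive $N\equiv-1\bmod24$ satisfying conditions of the following kind.
\begin{enumerate}
\item[(1)] $N\equiv x^2N_1\bmod m^j$ for some $x$ prime to $m$, where $N_1$ is a given admissible integer.
\item[(2)] For each $\ell\in S$, we have $\ell^g\,\|\,N$ for a given $g\in\{0,1\}$, and $\leg{N/\ell^g}\ell$ has a given value.
\end{enumerate}
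There are finitely many classes, and $\e_\ell$ is constant on each of them for $\ell\in S$. For $t\in\mathcal H$, put
$$\nu(t)=\nu_\C(t)=\min_{N\in\C}v(a_{tF}(N)).$$
The first part of the following lemma is an analogue of \cite[Theorem A]{Raum2}.

\begin{Lemma}\label{lem:nu}
We have $\nu(st)\ge\nu(t)$ for all $s,t\in\mathcal H$. If $t$ is a non-zero polynomial in the $T_\ell$ with $\ell\in S$, then $\nu(t)<\infty$.
\end{Lemma}

\begin{proof}
For the inequality we may take $s=T_\ell$. If $\ell\notin S$, it is immediate from \eqref{eq:Hecke}. If $\ell\in S$ and $\nu(t)\ge i$, choose a prime $\ell'\notin S$ with the same Frobenius class in $L_i$. By Lemma \ref{lem:Frob}, the admissible coefficients of $tT_\ell F$ and $tT_{\ell'}F$ agree modulo $m^i$. Hence $\nu(T_\ell t)\ge i$.

Now suppose that $t\ne0$ and $\nu(t)=\infty$. Fix $N\in\C$ and put $N_k=N\prod_{\ell\in S}\ell^{2k}$. By \eqref{eq:rec} and the inequality just proved, $a_{tF}(N_k)=0$ for all $k$. At indices divisible by $\ell$, the middle term of \eqref{eq:Hecke} vanishes. So for all large $k$ we obtain a relation
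$$\sum_\rho c_\rho P(\rho N_k)=0,$$
in which $\rho$ runs over finitely many distinct positive rationals, and the $c_\rho\in\Q_m$ are independent of $k$ and not all zero. After applying a suitable $\Q$-linear map $\Q_m\to\Q$, we may assume that the $c_\rho$ are rational. By Hardy and Ramanujan, $\log P(N)$ is asymptotic to a positive constant times $\sqrt N$. The term with the largest $\rho$ for which $c_\rho\ne0$ therefore dominates, a contradiction.
\end{proof}

Let $\A_\ell^\circ$ be the $m$-adic completion of $\Z_m[T_\ell,\pi_\ell/m]$, and let $\A_\ell=\A_\ell^\circ[1/m]$. This is the algebra of rigid analytic functions on
$$\mathcal D_\ell=\{|T_\ell|\le1,\ |\pi_\ell(T_\ell)|\le|m|\},$$
which over a finite extension of $\Q_m$ is a finite union of closed discs. By Theorem \ref{thm:ideal}, if $t_\ell\in\Z_m[T_\ell,\pi_\ell/m]$ for each $\ell\in S$, then $(\prod t_\ell)F$ has integral admissible coefficients. So the sequence of these coefficients extends to a continuous multilinear map from $\prod_{\ell\in S}\A_\ell$ to the space of bounded sequences. In particular $\nu(\prod t_\ell)$ is defined for $t_\ell\in\A_\ell$, and it is locally constant where it is finite.

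\begin{Lemma}\label{lem:finite}
If no $t_\ell\in\A_\ell$ vanishes identically on a disc in $\mathcal D_\ell$, then $\nu(\prod t_\ell)<\infty$.
\end{Lemma}

\begin{proof}
Suppose that $\nu(\prod t_\ell)=\infty$. By Lemma \ref{lem:nu}, continuity, and the density of the polynomials in $\A_\ell$, we have $\nu(\prod s_\ell t_\ell)=\infty$ for all $s_\ell\in\A_\ell$. But $t_\ell$ has finitely many zeros, so $\A_\ell/(t_\ell)$ is finite-dimensional over $\Q_m$. We can therefore choose $s_\ell$ so that $s_\ell t_\ell$ is a non-zero element of $\Z_m[T_\ell]$. This contradicts Lemma \ref{lem:nu}.
\end{proof}

Let $\Omega_\ell$ consist of the polynomials $t_{k,\pm1}$ for $k\ge0$ and $u_{2Kr}/r$ for $r\ge1$.

\begin{Lemma}\label{lem:compact}
The closure of $\Omega_\ell$ in $\A_\ell$ is compact, and none of its elements vanishes identically on a disc. The sequence $u_{2Km^a}/m^a$ converges as $a\to\infty$.
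\end{Lemma}

\begin{proof}
By Lemma \ref{lem:Lucas}, $X^b\in m^{\lfloor b/4h\rfloor}\A_\ell^\circ[\alpha]$. Hence \eqref{eq:X} extends $\Phi(r)=(\alpha^{2Kr}-1)/r$ to a continuous function $\Z_m\to\A_\ell[\alpha]$. We have
$$u_{2Kr}/r=D\Phi(r),\qquad t_{k+2Kr,\e}=D\big((1+r\Phi(r))\alpha^k(\alpha-\e\ell^{-2})\big).$$
So $\Omega_\ell$ lies in finitely many continuous images of $\Z_m$. This gives the compactness, and also the convergence.

Suppose that a sequence in $\Omega_\ell$ tends to zero uniformly on a disc. Passing to a subsequence, write its terms as $t_{k,\e}/n$ with $\e$ fixed, where $n=1$ if $\e=\pm1$ and $n=(k+1)/2K$ if $\e=0$. Put $\delta=\e\ell^{-2}$. Take $\alpha$ as the variable, with $\beta=\ell^{-3}/\alpha$ and $T_\ell=\alpha+\beta$. Choose a small closed disc in the $\alpha$-line that maps into the given disc and on which $|\alpha-\delta|$ and $|\beta-\delta|$ are non-zero constants. On it $|\alpha|=|\beta|=1$. Let
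$$g=\left(\frac\alpha\beta\right)^k\frac{\alpha-\delta}{\beta-\delta},\qquad\text{so that}\qquad\frac{g-1}n=\frac{\alpha-\beta}{\beta^k(\beta-\delta)}\cdot\frac{t_{k,\e}}n.$$
Then $(g-1)/n$ tends to zero uniformly, and hence so does its derivative. Since $|g|$ is a constant independent of $k$, the same is true of
$$\frac\alpha{ng}\frac{dg}{d\alpha}=\frac1n\left(2k+\frac\alpha{\alpha-\delta}+\frac\beta{\beta-\delta}\right).$$
If $\e=0$, the right side equals $4K$. If $\e=\pm1$, it is a constant plus a fixed rational function of $\alpha$. This function is not constant, because $\delta^2\ne\ell^{-3}$ and so its pole at $\alpha=\delta$ does not cancel. In neither case can the right side tend to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemmas \ref{lem:finite} and \ref{lem:compact}, the function $\nu$ is finite and locally constant on the product of the closures of the $\Omega_\ell$, which is compact. So there is a constant $C\ge0$ with
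\begin{equation}\label{eq:C}
\nu_\C\Big(\prod_{\ell\in S}\omega_\ell\Big)\le C
\end{equation}
for all classes $\C$ and all $\omega_\ell\in\Omega_\ell$.

(a) Let $S'$ be the set of $\ell\in S$ with $g_\ell$ odd and $g_\ell<e_\ell$. Put $k_\ell=\lfloor g_\ell/2\rfloor$ if $g_\ell<e_\ell$, and $k_\ell=e_\ell$ otherwise. By Lemma \ref{lem:Radu} and Hensel's lemma, there is a class $\C$ such that
$$P\Big(N\prod_{\ell\in S}\ell^{2k_\ell}\Big)\equiv0\mod m^i\qquad\text{for all }N\in\C,$$
and such that $\e_\ell$ vanishes on $\C$ exactly for $\ell\in S'$. By \eqref{eq:rec}, this says that $\nu(\prod t_{k_\ell,\e_\ell})\ge i$. For $\ell\notin S'$ the factor $t_{k_\ell,\e_\ell}$ lies in $\Omega_\ell$. For $\ell\in S'$ it is $u_r$ with $r=(g_\ell+1)/2$, and $u_r$ divides $u_{2Kr}\in r\Omega_\ell$ in $\Z_m[T_\ell]$. Now (a) follows from Lemma \ref{lem:nu} and \eqref{eq:C}.

(b) Take $S=\{\ell\}$ and a class $\C$ on which $\e_\ell=0$. By Lemma \ref{lem:nu},
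$$\mathfrak a_i=\{t\in\Z_m[T_\ell]:\nu(t)\ge i\}$$
is an ideal. We have $u_k\in\mathfrak a_i$ exactly when the image of $\alpha^k$ in $R/\mathfrak a_iR$ lies in the subring $\Z_m[T_\ell]/\mathfrak a_i$. Such $k$ are therefore the multiples of an integer $k_i(\C)$. Clearly $k_i(\C)\mid k_{i+1}(\C)$, and $k_i(\C)\mid Km^i$ by Theorem \ref{thm:cong}(a). So the part of $k_i(\C)$ prime to $m$ is eventually a fixed divisor $K_\C$ of $K$.

Moreover, $v(k_i(\C))$ is the least $a\ge0$ with $\nu(u_{2Km^a})\ge i$. By Lemmas \ref{lem:finite} and \ref{lem:compact}, the number $\nu(u_{2Km^a})-a$ is finite for every $a$ and is eventually a constant $c_\C\ge0$. Hence
\begin{equation}\label{eq:ki}
k_i(\C)=K_\C\,m^{i-c_\C}\qquad\text{for all large }i.
\end{equation}
Congruence \eqref{eq:Yang} for all $n$ prime to $\ell$ says that $u_k\in\mathfrak a_i$ for both classes with $m^j\mid N$ and $\ell\,\|\,N$. Taking a least common multiple gives (b).

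(c) Let $i>C$. By (a) and its proof, a congruence on $m^j\ell^en+B$ has $g_\ell=2k-1<e$, with $k_i(\C)\mid k$ for some class $\C$ on which $\e_\ell=0$. Conversely, each such class gives a congruence with $e=2k_i(\C)$. So the least $e$ is $2\min_\C k_i(\C)$, and \eqref{eq:ki} completes the proof.
\end{proof}

For Theorem \ref{thm:sharp} we quote two more results. Part (a) is due to Kiming and Olsson \cite{KO}. Part (b) is contained in a theorem of Ahlgren, Beckwith and Raum \cite[Theorem 1.6(3)]{ABR}.

\begin{Lemma}\label{lem:ABR}
\begin{enumerate}
\item[(a)] There is an $N$ with $\leg{-N}m=-1$ and $m\nmid P(N)$.
\item[(b)] Suppose that $m\mid P(\ell n)$ for all $n$ prime to $\ell$ with $\leg{-\ell n}m=-1$. Then $P(\ell^2N)\equiv\e_\ell(N)\ell^{-1}P(N)\bmod m$ for all $N$ prime to $\ell$ with $\leg{-N}m=-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $N$ as in Lemma \ref{lem:ABR}(a). It is positive and prime to $6m$, and it is not a square since $N\equiv-1\bmod24$. So $\Q(\sqrt{-3N})$ ramifies at a prime not dividing $6m$, and is not contained in $L_2$. By Chebotarev's theorem, a positive proportion of the primes $\ell$ split completely in $L_2$ and have $\e_\ell(N)=-1$.

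For such $\ell$ we have $\ell\equiv1\bmod m^2$, and Lemma \ref{lem:Frob} gives $P(\ell^2N)\equiv3P(N)\bmod m$. The conclusion of Lemma \ref{lem:ABR}(b) would give $-P(N)$ instead, so its hypothesis fails. Hence there is an $n_0$ prime to $\ell$, with $\ell n_0$ admissible, such that $m\nmid P(\ell n_0)$.

By \eqref{eq:rec} and \eqref{eq:X},
$$\frac{P(\ell^{4Kr-1}n_0)}r=\sum_{b\ge1}\frac1b\binom{r-1}{b-1}a_{D(X^b)F}(\ell n_0).$$
Modulo the ideal $(m^2,T_\ell-2)$ we have $(\alpha-1)^2\equiv0$ and $X\equiv2K(\alpha-1)$. Thus $D(X)\equiv2K$, and $D(X^b)\equiv0$ for $b\ge2$. By Lemma \ref{lem:Frob}, this ideal annihilates the admissible coefficients of $F$ modulo $m^2$. So the terms with $b\ge2$ and $v(b)\le1$ vanish modulo $m$. If $v(b)\ge2$, then $\lfloor b/4h\rfloor\ge m^{v(b)-1}>v(b)$, and the term vanishes modulo $m$ by Lemma \ref{lem:Lucas} and Theorem \ref{thm:ideal}. The sum is therefore congruent to the unit $2KP(\ell n_0)$. This proves the first assertion.

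If \eqref{eq:main} holds with exponent $k$ for all $n$, then $\nu(u_k)\ge i$ for the class containing $\ell n_0$, with $S=\{\ell\}$ and $j=1$. By Lemma \ref{lem:nu}, also $\nu(u_{2Kk})\ge i$. The first assertion now gives $v(k)\ge i$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $m=13$, so that $h=1$ and $K=84$. Ono \cite{Ono} showed that, modulo $13$, the series $\sum_nP(13^jn)q^n$ is a non-zero multiple of $\eta(24\tau)^{11}$ for odd $j$, and of $\eta(24\tau)^{23}$ for even $j\ge2$. Let $\lambda_\ell\in\F_{13}$ be the Hecke eigenvalue of $\eta(24\tau)^{11}$. Since $\ell^6\equiv\leg{13}\ell\bmod13$, we get
$$a_{T_\ell F}(N)\equiv\lambda_\ell P(N)\mod13\qquad\text{whenever }13\mid N.$$

In \eqref{eq:u}, the terms with $b\ge1$ and $13\nmid2b+1$ are multiples of $ry$, and $y(\lambda_\ell)=0$. In the other terms with $b\ge1$ we have $y^b\in\mathfrak j^{3v(2b+1)}$. Hence, for $13\mid n$ and $\ell\nmid n$,
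\begin{equation}\label{eq:13}
\frac{P(\ell^{168r-1}n)}r\equiv u_{84}(\lambda_\ell)\,\sigma(\lambda_\ell)^{r-1}P(\ell n)\mod13.
\end{equation}
Here $\sigma(\lambda_\ell)\ne0$, and $u_{84}(\lambda_\ell)=0$ unless $\alpha=\beta$ at $\lambda_\ell$, in which case $u_{84}(\lambda_\ell)\ne0$. We use the following data, with the eigenvalues taken from \cite[Example 6.1]{Yang}.
$$\extrarowheight3pt
\begin{array}{c|ccc}\hline\hline
\ell&5&47&61\\\hline
\lambda_\ell&10&6&2\\
\text{order of }\alpha/\beta&14&12&1\\
N&5\cdot19&47&61\cdot11\\
\text{coefficient of }q^N\text{ in }\eta(24\tau)^{23}\bmod13&9&3&10\\\hline\hline
\end{array}$$

\begin{Example}
For $\ell=5$, congruence \eqref{eq:13} gives
$$p\left(\frac{13\cdot5^{168\cdot13^{i-1}-1}n+1}{24}\right)\equiv0\mod13^i\qquad(5\nmid n)$$
for every $i\ge1$. For $i=2$ the multiplier of $n$ is $13\cdot5^{2183}$, where Yang has $13^2\cdot5^{56783}$. (The multiplier $13^2\cdot5^{2183}$ occurs in a commented-out computation in the source file of \cite{Yang}.)
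\end{Example}

\begin{Example}
Fix $i\ge1$ and any even $j\ge2$, and suppose that \eqref{eq:Yang} holds modulo $13^i$ for all $\ell$ with one exponent $k$. By the last row of the table and \eqref{eq:rec}, we have $u_k(\lambda_5)=u_k(\lambda_{47})=0$, so $84\mid k$. For such $k$, congruence \eqref{eq:13} shows that
$$v\big(P(13^j\cdot11\cdot61^{2k-1})\big)=v(k).$$
Hence $84\cdot13^i\mid k$. The exponent in Theorem \ref{thm:simple} is thus exactly the least one that serves all $\ell$, even within Yang's range $j\ge i$.
\end{Example}

\section{Generalizations}

Since the same $\ell$ may be used for every $m$, the results pass to composite moduli.

\begin{Corollary}
Let $M_0>1$ be squarefree and prime to $6$, and let $\ell\nmid6M_0$ be prime. For $M$ having the same prime factors as $M_0$, let $e(M)$ be the least $e\ge1$ such that $p(M_0\ell^en+B)\equiv0\bmod M$ for some $B$ and all $n$. Then
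$$M\ll_{M_0,\ell}e(M)\le2K'M,$$
where $K'$ is the least common multiple of the integers $K$ attached to the primes $m\mid M_0$.
\end{Corollary}

\begin{proof}
The upper bound follows from Theorem \ref{thm:simple} with $k=K'M$. For the lower bound, apply Theorem \ref{thm:converse}(a) to each $m\mid M_0$, taking for $S$ the prime factors of $\ell M_0/m$. Only $\ell$ can contribute to the sum. So either $M$ is bounded, or $g_\ell<e$ and $M$ divides a fixed multiple of $g_\ell+1$.
\end{proof}

\begin{Remark}
Two matters are not settled here. First, the constants in Theorem \ref{thm:converse} are not made explicit, and they depend on $j$. For $m=5,7,11$ this dependence is forced by the congruences of Ramanujan, Watson and Atkin. For $m\ge13$ we do not prove that, for every $\ell$, they can be bounded independently of $j$. Second, except for $m=13$, we do not claim that the factor $K$, which is prime to $m$, is the smallest possible.
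\end{Remark}

\end{document}
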